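\documentclass[letterpaper,leqno]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\CSK}{C_{\mathrm{SK}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\title{The Worst-case Gap of the Mutual Dependence Upperbound for Secret-key Capacity with Helpers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mutual dependence upperbound of Csisz\'ar and Narayan on the secret-key capacity is known to be tight for every source exactly when there are two active users or at most two helpers. This paper determines how loose it can be otherwise. With $k$ active users, the bound exceeds the capacity by a factor of at most $2-2/k$, for every source and any number of helpers. The factor is best possible for every $k$. It is attained by a binary source with $\binom k2$ helpers and, for $k\geq3$, cannot be attained or approached with fewer. With $h\geq2$ helpers the factor is also at most $2-2/h$, so the known tightness results are special cases. The proofs use only the submodularity of entropy.
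\end{abstract}

\section{Introduction}
\label{sec:introduction}

Suppose that several terminals observe correlated memoryless sources and can talk in public. Some of them, the active users, want a common secret key, and the others only help. Csisz\'ar and Narayan \cite{CN} expressed the largest key rate as a linear program. They bounded it from above by the smallest normalized divergence between the joint distribution and its product over the blocks of a partition. Without helpers, this mutual dependence equals the capacity. Does it still measure the capacity, at least up to a constant, when helpers are present? If so, what is the constant?

The equality without helpers is due to Chan \cite{Chan}, who also found a source with three active users and three helpers for which it fails; see also \cite{CZ,MMI}. Pathegama and Bhattacharya \cite{PB} recently showed that equality holds for all sources if and only if there are two active users or at most two helpers. These results do not limit the size of the gap in the remaining cases. To our knowledge, constant factors were known only in special models. For graphs and hypergraphs, which describe sources made of independent shared keys, a factor of $2$ relative to the minimum cut comes from network coding and orientation theorems \cite{LLL,KL}; see \cite{PIN} for the link between graphs and key generation. For general sources the minimum cut is not within any constant factor of the capacity (Section~\ref{sec:interpretation}).

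We show that the worst-case ratio of the bound to the capacity is exactly $2-2/k$ for $k$ active users, and we find the exact number of helpers needed to reach it. One inequality gives both this ratio and the tightness results of \cite{Chan,PB}.

The closest technique is the threshold rounding of Chekuri and Ene \cite{CE} for submodular multiway partition, for which Ene, Vondr\'ak and Wu \cite{EVW} proved the ratio $2-2/k$. In that problem every distinguished terminal must receive its own block. In our terms, it treats the dual solutions in which each set contains exactly one active user. A general dual solution has a hierarchy of sets with many active users, and the number of blocks, which appears in the denominator of the bound, is not fixed. The main new step is a rounding of such hierarchies that controls the divergence and the number of blocks together. Its count of blocks is in the spirit of moat growing for Steiner trees \cite{GW}. The uncrossing that precedes it is standard, and is also used for this linear program in \cite{Chan,PB}.

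\section{Preliminaries}
\label{sec:preliminaries}

Let $M$ be a finite set of terminals and $X_M$ a discrete memoryless multiple source with finite alphabets. The set $A\subseteq M$ of active users has $k\geq2$ elements, and there are $h:=|M|-k$ helpers. Write $f(C):=H(X_C)$, in bits. Then $f(\emptyset)=0$ and $f$ is submodular:
\[
f(C)+f(D)\geq f(C\cup D)+f(C\cap D).
\]
By \cite{CN} and linear programming duality, the secret-key capacity is
\begin{equation}
\CSK(A)=f(M)-\max_{\lambda}\sum_B\lambda_B\bigl(f(M)-f(B^c)\bigr).
\label{eq:CN}
\end{equation}
Here $B$ ranges over the non-empty subsets of $M$ that do not contain $A$, and the weights $\lambda_B\geq0$ satisfy $\sum_{B\ni v}\lambda_B=1$ for every $v\in M$.

It is convenient to clear denominators in \eqref{eq:CN}. An \emph{$n$-cover} is a finite list $\cF$ of subsets of $M$, each meeting $A$, such that every terminal lies in exactly $n$ members of the list. Repetitions are allowed, and two copies of a set count as different members. Define
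\[
T(\cF):=\sum_{C\in\cF}f(C)-nf(M).
\]
A $1$-cover $\cP$ is a partition of $M$ whose blocks all meet $A$. We call it a \emph{valid partition}. In this case
\[
T(\cP)=D\Bigl(P_{X_M}\Big\|\prod\nolimits_{C\in\cP}P_{X_C}\Bigr)\geq0.
\]
The mutual dependence upperbound is
\begin{equation}
I(A):=\min_{\cP\text{ valid},\ |\cP|\geq2}\frac{T(\cP)}{|\cP|-1}.
\label{eq:I}
\end{equation}
Formula \eqref{eq:CN} says that every $n$-cover satisfies
\begin{equation}
T(\cF)\geq(|\cF|-n)\,\CSK(A),
\label{eq:cover}
\end{equation}
and that equality holds for some cover with $|\cF|>n$ (Lemma~\ref{lem:cover} in the Appendix). Such a cover is called \emph{optimal}. The case $n=1$ of \eqref{eq:cover} gives $\CSK(A)\leq I(A)$.

Finally, put
\[
\kappa:=\min\{k,\max\{2,h\}\},
\]
and let $\rho(k,h)$ be the supremum of $I(A)/\CSK(A)$ over all sources with $k$ active users, $h$ helpers and $\CSK(A)>0$.

\section{Statement of results}
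\label{sec:results}

To bound $I(A)$ in terms of the capacity, we have to turn an optimal cover into a good partition. The first step is to give the cover some structure.

\begin{pro}[Nested cover]
\label{pro:nested}
There is an optimal cover with the following properties.
\begin{enumerate}
\item[(a)] $M$ is not a member, and every set occurs an even number of times.
\item[(b)] If two members share an active user, then one contains the other.
\item[(c)] The incidence vectors of the distinct sets that occur are linearly independent.
\end{enumerate}
\end{pro}

We call a cover with these properties \emph{nested}. Its members can still overlap in helpers, so it need not split into partitions. Overlapping members can be merged without increasing $T$, but each merger loses a block. The next result limits the loss.

\begin{pro}[Rounding]
\label{pro:round}
For every nested $n$-cover $\cF$ there are valid partitions $\cP_1,\dots,\cP_n$, each with at least two blocks, such that
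\begin{align}
\sum_{j=1}^nT(\cP_j)&\leq T(\cF),\label{eq:cost}\\
\sum_{j=1}^n(|\cP_j|-1)&\geq\frac{\kappa}{2\kappa-2}\,(|\cF|-n),\label{eq:count1}\\
\sum_{j=1}^n(|\cP_j|-1)&\geq\frac{|\cF|}{2}.\label{eq:count2}
\end{align}
\end{pro}

Together with the example in Section~\ref{sec:example}, this gives the main theorem.

\begin{thm}[Worst-case gap]
\label{thm:main}
Every source satisfies
\begin{equation}
\CSK(A)\leq I(A)\leq\Bigl(2-\frac2\kappa\Bigr)\CSK(A).
\label{eq:main}
\end{equation}
In particular, $I(A)\leq(2-2/k)\,\CSK(A)$ for any number of helpers. For every $k\geq2$ there is a binary source with $\binom k2$ helpers for which
\[
I(A)=1\quad\text{and}\quad\CSK(A)=\frac{k}{2k-2}.
\]
\end{thm}

The example uses one helper for each pair of active users. None of them can be spared.

\begin{thm}[Number of helpers]
\label{thm:helpers}
For $k\geq3$,
\[
\rho(k,h)=2-\frac2k\quad\Longleftrightarrow\quad h\geq\binom k2.
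\]
\end{thm}

The example also gives $\rho(k,h)\geq2-2/q$ whenever $2\leq q\leq k$ and $\binom q2\leq h$. Hence
\[
\rho(k,h)=
\begin{cases}
1 & \text{if $k=2$ or $h\leq2$},\\
4/3 & \text{if $k\geq3$ and $h=3$},\\
2-2/k & \text{if $h\geq\binom k2$},
\end{cases}
\]
and $4/3\leq\rho(k,h)<2-2/k$ in all other cases. The first line, and the fact that $\rho(k,h)>1$ elsewhere, are the results of \cite{Chan,PB}.

The rounding also gives a lower bound in which neither $k$ nor $h$ appears.

\begin{cor}
\label{cor:free}
Every source satisfies
\[
\CSK(A)\geq\min_{\cP\text{ valid},\ |\cP|\geq2}\frac{T(\cP)}{2|\cP|-3}.
\]
\end{cor}

\section{Interpretation of mutual dependence}
\label{sec:interpretation}

What does $I(A)$ mean when there are helpers? By Theorem~\ref{thm:main}, the active users can always generate a key at rate $I(A)/2$, and never at a rate above $I(A)$. So whenever little secrecy can be generated, a single partition accounts for it, up to a factor of two.

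Partitions with many blocks are essential here. Let $h=0$, and let $X_1,\dots,X_k$ be uniformly distributed bits subject only to $X_1\oplus\dots\oplus X_k=0$. Every partition with at least two blocks has $T(\cP)=1$. The best bound from a bipartition is therefore $1$, while the capacity is $1/(k-1)$.

Corollary~\ref{cor:free} tells us when bipartitions do suffice. Its denominator $2|\cP|-3$ agrees with the denominator $|\cP|-1$ in \eqref{eq:I} when $|\cP|=2$. Thus, if a bipartition $(C,C^c)$ attains the minimum in the corollary, then $\CSK(A)=I(X_C;X_{C^c})$, however many helpers there are.

The bounds also hold for the private-key capacity of \cite{CN}, where the key must be secret from a set $D$ of helpers as well. That capacity is given by \eqref{eq:CN} on the ground set $M\setminus D$, with the submodular function $f(C)=H(X_C|X_D)$.

\section{Extremal example}
\label{sec:example}

Let $A=\{1,\dots,k\}$, and take one helper for each pair $\{a,b\}\subseteq A$. The helpers observe independent uniformly random bits $X_{\{a,b\}}$. Active user $a$ observes
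\[
X_a:=\bigoplus_{b\neq a}X_{\{a,b\}}.
\]
Then $f(M)=\binom k2=|M|-k$. For $k=3$ this is the source of \cite{Chan}.\footnote{The values $\CSK(A)=1.75$ and $I(A)=2$ given in \cite{Chan} use $H(X_M)=4$. The six bits there span a space of dimension $3$, so the values are $3/4$ and $1$. The conclusion that the bound is loose is unaffected.} The pattern of the cover below is familiar from integrality gaps for multiway cut problems \cite{CE,EVW}.

We first show that $I(A)=1$. For $C\subseteq M$, let $d(C)$ be the dimension of the space of linear relations over $\mathbb F_2$ among the bits $X_v$, $v\in C$. Then $f(C)=|C|-d(C)$. The helpers' bits are independent, so a relation is determined by the set $S$ of active users that it involves. Its support consists of $S$ and the pairs with exactly one element in $S$. In particular, $d(C)\leq|C\cap A|$.

The supports of two non-zero relations always meet. Indeed, if their sets $S$ and $S'$ are disjoint, then both supports contain $\{a,b\}$ for any $a\in S$ and $b\in S'$. So at most one block of a valid partition $\cP$ has $d(C)>0$, and this block has at most $k-|\cP|+1$ active users. Therefore
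\[
T(\cP)=k-\sum_{C\in\cP}d(C)\geq|\cP|-1.
\]
Equality holds for $\cP=\{\{1\},M\setminus\{1\}\}$, and so $I(A)=1$.

Next, let $E_a$ consist of user $a$ and the $k-1$ pairs that contain $a$. The $2k$ sets $\{a\}$ and $E_a$, for $a\in A$, form a $2$-cover $\cF$. Since $f(\{a\})=1$ and $f(E_a)=k-1$,
\[
T(\cF)=k+k(k-1)-2\binom k2=k.
\]
By \eqref{eq:cover}, $\CSK(A)\leq k/(2k-2)$. The reverse inequality follows from \eqref{eq:main}, which is proved in the next section.

To allow more terminals, start from this source with $q\leq k$ active users. Add any number of helpers with constant observations. Let user $1$ and $k-q$ new active users all observe $(X_1,Z)$, where $Z$ is independent of the original source and $H(Z)\geq k$. A valid partition that separates two of these users has $T(\cP)\geq k$. Any other has the same $T$ as its restriction to the original terminals. Hence $I(A)$ is still $1$. Adding all new terminals to the members $\{1\}$ and $E_1$ leaves $T(\cF)$ unchanged, so $\CSK(A)\leq q/(2q-2)$. This proves
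\begin{equation}
\rho(k,h)\geq2-\frac2q\quad\text{if $2\leq q\leq k$ and $\tbinom q2\leq h$}.
\label{eq:lower}
\end{equation}

\section{Proofs of results}
\label{sec:proofs}

We abbreviate $\gamma:=\CSK(A)$ and $I:=I(A)$. The arguments below apply to any submodular $f$ with $f(\emptyset)=0$, with $\gamma$ and $I$ defined by \eqref{eq:CN} and \eqref{eq:I}. For such $f$, valid partitions still satisfy $T(\cP)\geq0$, so $I\geq0$.

The nested cover is obtained by uncrossing and then moving to a vertex.

\begin{IEEEproof}[Proof of Proposition~\ref{pro:nested}]
Fix values of $n$ and $|\cF|$ for which an optimal cover exists. Among these optimal covers, choose one that maximizes $\sum_{C\in\cF}|C|^2$. Suppose that two incomparable members share an active user. Replacing them by their union and intersection gives another $n$-cover. It has no larger $T$, so it is optimal by \eqref{eq:cover}. But it has a larger sum of squares, which is a contradiction. Thus (b) holds. Now delete all copies of $M$. This changes neither $T(\cF)$ nor $|\cF|-n$.

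Let $\cL$ be the family of distinct sets that remain. Consider the polytope of weights $\mu\geq0$ on $\cL$ with $\sum_C\mu_C\mathbf 1_C=\mathbf 1_M$. Its vertices are rational, and each rational point is a cover divided by its $n$. By \eqref{eq:cover}, the affine function
\[
\mu\mapsto\sum_{C\in\cL}\mu_C\bigl(f(C)-\gamma\bigr)-\bigl(f(M)-\gamma\bigr)
\]
is non-negative on the polytope. It vanishes at the point given by our cover, so it vanishes at some vertex. The sets in the support of a vertex have linearly independent incidence vectors. Multiplying this vertex by twice a common denominator gives a cover that satisfies (a)--(c) and has equality in \eqref{eq:cover}. It has $|\cF|>n$ because $M\notin\cL$.
\end{IEEEproof}

For the rounding, we arrange the members in a forest and sort them into levels as seen from one active user $r$. Each level gives one partition. A member that is low in the forest can only overlap close relatives on its level, and this limits the number of mergers.

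\begin{IEEEproof}[Proof of Proposition~\ref{pro:round}]

\emph{Step 1: the forest.} Order the members of $\cF$ linearly so that every set precedes its proper supersets. For $a\in A$, let $F_{a,1},\dots,F_{a,n}$ be the members that contain $a$, in this order. By (b),
\[
F_{a,1}\subseteq F_{a,2}\subseteq\dots\subseteq F_{a,n}.
\]
We call this list the \emph{chain} of $a$. If $F=F_{a,i}$, then $F_{a,i},\dots,F_{a,n}$ are exactly the members that include $F$ and do not precede it. This description does not involve $a$. So we may call $i$ the \emph{height} of $F$, and $F_{a,i+t}$ its \emph{$t$-th ancestor}, for $0\leq t\leq n-i$. A member of height $i$ has $n-i+1$ ancestors, including itself. An ancestor of an ancestor is again an ancestor.

Call a set \emph{basic} if it equals $F_{a,1}$ for some $a\in A$. A terminal in $F_{a,1}$ lies in all $n$ members of the chain of $a$, and hence in no other member. Thus the incidence vector of every member is constant on each basic set. The basic sets cover $A$, so these vectors span a space of dimension at most $h$ plus the number of basic sets. By (c), at most $h$ distinct non-basic sets occur in $\cF$. We can therefore choose a set $A_0\subseteq A$ of size $\kappa$ that meets every non-basic member. Fix $r\in A_0$.

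\emph{Step 2: the partitions.} There are $|\cF|-n$ members that omit $r$. The \emph{level} of such a member is the number of its ancestors that omit $r$. If $F$ has level $j$ and $0\leq t<j$, then its $t$-th ancestor has level $j-t$. All later ancestors contain $r$.

Let $W_j$ be the union of the members of level $j$. Then
\[
M\setminus\{r\}\supseteq W_1\supseteq\dots\supseteq W_n.
\]
Join two members of the same level if they intersect, and call the connected components of the resulting graph \emph{clusters}. For each cluster of level $j$, take the union of its members. These unions, together with $M\setminus W_j$, form a valid partition $\cP_j$. The number of clusters of level $j$ is $|\cP_j|-1$.

The member $F_{r,n}$ does not contain $A$. Otherwise it would be the last member of every chain, so it would include every member and equal $M$, contrary to (a). For $a\in A\setminus F_{r,n}$, the whole chain of $a$ omits $r$, and it has one member on each of the levels $1,\dots,n$. So every $\cP_j$ has at least two blocks.

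\emph{Step 3: the divergence.} Apply Lemma~\ref{lem:chain} of the Appendix to each cluster. Without increasing the sum of $f$, this replaces the cluster by its union and some further sets, and preserves the multiplicity of every terminal. Let $\cG$ be the list of all these further sets, together with the $n$ members that contain $r$. The multiplicity of a terminal $v$ in $\cG$ is
\[
n-\sum_{j=1}^n\mathbf 1_{W_j}(v)=\sum_{j=1}^n\mathbf 1_{M\setminus W_j}(v).
\]
The sets $M\setminus W_j$ form a chain, so Lemma~\ref{lem:chain} gives
\[
\sum_{C\in\cG}f(C)\geq\sum_{j=1}^nf(M\setminus W_j).
\]
Adding the unions of the clusters to both sides, we obtain
\[
\sum_{C\in\cF}f(C)\geq\sum_{j=1}^n\sum_{C\in\cP_j}f(C).
\]
Subtracting $nf(M)$ proves \eqref{eq:cost}.

\emph{Step 4: the number of clusters.} Let $A'$ be either $A_0$ or $A$. Let $\cF'$ consist of the members that meet $A'$ and omit $r$, and put $N:=|\cF'|$. For $a\in A'\setminus\{r\}$, let $z_a$ be the number of members that contain $a$ and omit $r$. These members are $F_{a,1},\dots,F_{a,z_a}$, and $F_{a,i}$ has level $z_a+1-i$. Put $z:=\max_az_a$, which is even by (a). We claim that
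\begin{equation}
\sum_{j=1}^n(|\cP_j|-1)\geq(|\cF|-n-N)+\frac N2+\frac z2.
\label{eq:clusters}
\end{equation}
The three terms count clusters of three different kinds.

(i) There are $|\cF|-n-N$ members disjoint from $A'$. Each is a basic set, so it meets only the members of a single chain. A chain has at most one member on each level. Hence each of these members is a cluster by itself.

(ii) Let $G\in\cF'$ have odd height $2i-1$. Say that a member is \emph{under} $G$ if its $(i-1)$-th ancestor is $G$. All members under $G$ have height $i$ and a common level $j\geq i$, and $G$ has level $j-i+1$. If $a\in G\cap A'$, then $F_{a,i}$ is under $G$ and meets $A'$.

Suppose that $F$ is under $G$, and that a member $F'$ of level $j$ shares a terminal $v$ with $F$. We show that $F'$ is also under $G$. The terminal $v$ lies in the $n-i+1$ ancestors of $F$. It also lies in the $i$ ancestors of $F'$ numbered $0,\dots,i-1$, which exist because $j\geq i$. Since $v$ lies in only $n$ members, one of these $i$ members is an ancestor of $F$. Then so is the $(i-1)$-th ancestor of $F'$. That ancestor has level $j-i+1$, and the only ancestor of $F$ on this level is $G$. So $F'$ is under $G$.

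It follows that the whole cluster of $F_{a,i}$ is under $G$. This cluster determines $i$, the common height of its members, and hence determines $G$. We thus get a different cluster for every member of $\cF'$ of odd height.

At least $N/2$ members of $\cF'$ have odd height. Indeed, each member of even height can be written as $F_{a,2t}$ with $a\in A'$, and is then the first ancestor of $F_{a,2t-1}\in\cF'$. This assignment is injective.

(iii) Choose $a\in A'\setminus\{r\}$ with $z_a=z$. For $1\leq j\leq z/2$, the member $F_{a,z+1-j}$ has level $j$ and height greater than $j$. In the clusters of (ii), no height exceeds the level. So these members lie in $z/2$ further clusters.

Every cluster in (ii) and (iii) has a member that meets $A'$, so it was not counted in (i). This proves \eqref{eq:clusters}.

For $A'=A_0$ we have $N\leq(\kappa-1)z$, and so
\[
\frac N2+\frac z2\geq\frac{\kappa}{2\kappa-2}\,N.
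\]
Since $\kappa/(2\kappa-2)\leq1$, inequality \eqref{eq:count1} follows. For $A'=A$ we have $N=|\cF|-n$, and $z=n$ by Step~2. This gives \eqref{eq:count2}.
\end{IEEEproof}

The main theorem now follows by comparing the two sides of the rounding.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:free}]
Apply Proposition~\ref{pro:round} to a nested optimal cover. By \eqref{eq:I} and \eqref{eq:cost},
\begin{equation}
I\sum_{j=1}^n(|\cP_j|-1)\leq\sum_{j=1}^nT(\cP_j)\leq(|\cF|-n)\gamma.
\label{eq:compare}
\end{equation}
By \eqref{eq:count1}, this gives $\kappa I/(2\kappa-2)\leq\gamma$, which proves \eqref{eq:main}. The extremal source was given in Section~\ref{sec:example}.

By \eqref{eq:count2}, $|\cF|-n\leq\sum_j(2|\cP_j|-3)$. As $\gamma\geq0$, \eqref{eq:compare} implies that $T(\cP_j)\leq(2|\cP_j|-3)\gamma$ for some $j$. This proves the corollary.
\end{IEEEproof}

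To count helpers, we examine the case of equality. It forces every member to have a single active user. The rounding of \cite{CE,EVW} then applies, and we show that it could be improved if some pair of active users had no helper of its own.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:helpers}]
The `if' part follows from \eqref{eq:main} and \eqref{eq:lower}. For the converse, let $k\geq3$. We first prove that
\begin{equation}
I=\Bigl(2-\frac2k\Bigr)\gamma>0\quad\Longrightarrow\quad h\geq\binom k2.
\label{eq:equality}
\end{equation}

Take a nested optimal $n$-cover $\cF$, with chains $F_{a,i}$ as above, and write $n=2s$. By \eqref{eq:count2} and \eqref{eq:compare}, $I|\cF|/2\leq(|\cF|-n)\gamma$. With the assumed value of $I$, this reads $|\cF|\geq kn$. But $\sum_{C\in\cF}|C\cap A|=kn$. So every member contains exactly one active user, and
\[
T(\cF)=(k-1)n\gamma=ksI.
\]
The $k$ chains now have no member in common. A terminal in $F_{a,i}$ lies in at least $n+1-i$ members of the chain of $a$. Hence
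\begin{equation}
F_{a,i}\cap F_{b,i'}=\emptyset\quad\text{if $a\neq b$ and $i+i'\leq n+1$}.
\label{eq:disjoint}
\end{equation}

For $1\leq i\leq s$, let $U_i:=M\setminus\bigcup_aF_{a,i}$. These sets form a chain. By Lemma~\ref{lem:greedy}, there is a submodular $g\geq0$ that vanishes on every $U_i$, and such that $T(\cG)=\sum_{C\in\cG}g(C)$ for every cover $\cG$. Since $g$ is submodular and non-negative, it is subadditive, and the sets on which it vanishes are closed under union and intersection.

Fix $r\in A$ and $i\leq s$. By \eqref{eq:disjoint}, the sets $F_{a,i}$ for $a\neq r$, together with $F_{r,i}\cup U_i$, form a valid partition with $k$ blocks. Again by \eqref{eq:disjoint}, the last block includes $F_{r,n+1-i}$, so it equals $F_{r,n+1-i}\cup U_i$. Therefore
\begin{equation}
(k-1)I\leq\sum_{a\neq r}g(F_{a,i})+g(F_{r,n+1-i}).
\label{eq:star}
\end{equation}
Let $G_1$ be the sum of $g$ over the members of height at most $s$, and $G_2$ the sum over the others. Then $G_1+G_2=T(\cF)=ksI$. Summing \eqref{eq:star} over $r$ and $i$ gives
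\[
(k-1)(G_1+G_2)\leq(k-1)G_1+G_2.
\]
As $k\geq3$, we get $G_2=0$, and every inequality \eqref{eq:star} is an equality. Taking $i=s$ and varying $r$, we conclude that for all $a\in A$,
\begin{equation}
g(F_{a,s})=I,\qquad g(F_{a,i})=0\quad\text{for $i>s$}.
\label{eq:values}
\end{equation}

Put $B_a:=F_{a,s+1}$, and suppose that $B_a\cap B_b=\emptyset$ for some $a\neq b$. Let $Y:=U_s\setminus(B_a\cup B_b)$. For $v\in Y$, let $E_v$ be the intersection of the $n$ members that contain $v$. All of them have height greater than $s$, so $g(E_v)=0$. A terminal in $E_v$ lies in these $n$ members and in no other, so it belongs to $Y$ as $v$ does. Thus $Y=\bigcup_{v\in Y}E_v$, and $g(Y)=0$.

By \eqref{eq:disjoint}, the sets $B_a\cup Y$, $B_b$ and $F_{c,s}$ for $c\in A\setminus\{a,b\}$ form a valid partition with $k$ blocks. By \eqref{eq:values}, it has
\[
T=(k-2)I<(k-1)I,
\]
which contradicts the definition of $I$.

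So for every pair $a\neq b$ there is a terminal in $B_a\cap B_b$. It lies in $s$ members of the chain of $a$, in $s$ members of the chain of $b$, and in no other member. It is therefore a helper, and different pairs give different helpers. This proves \eqref{eq:equality}.

It remains to show that the ratio $2-2/k$ cannot be approached when $h<\binom k2$. Fix $M$ and $A$. The submodular functions $f$ with $f(\emptyset)=0$ and $I\geq1$ form a polyhedron. By \eqref{eq:CN}, $\gamma$ is the minimum of finitely many linear functions of $f$. By \eqref{eq:main}, each of them is bounded below on this polyhedron. Hence $\gamma$ attains a minimum $\gamma_*$ there. By \eqref{eq:main} and \eqref{eq:equality}, $\gamma_*>k/(2k-2)$. Scaling the entropy function of any source with positive capacity so that $I=1$, we get $\rho(k,h)\leq1/\gamma_*<2-2/k$.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}

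With $k$ active users, the mutual dependence upperbound overestimates the secret-key capacity by a factor of at most $2-2/k$. This factor is exact for every $k$, and for $k\geq3$ it takes precisely $\binom k2$ helpers to reach it. Mutual dependence therefore measures the secrecy that the active users can generate to within a factor of two, whatever the source and the number of helpers.

We have not determined $\rho(k,h)$ in the range $4\leq h<\binom k2$. There we have proved that
\[
2-\frac2q\leq\rho(k,h)\leq2-\frac2{\min\{k,h\}}
\]
and $\rho(k,h)<2-2/k$, where $q$ is the largest integer with $\binom q2\leq h$. Whether the lower bound is always the true value remains open.

\appendices

\section{Clarifications}
\label{sec:clarifications}

The following facts are standard. The last two go back to Edmonds \cite{Edmonds}.

\begin{lem}[Covers]
\label{lem:cover}
Every $n$-cover satisfies \eqref{eq:cover}, and equality holds for some cover with $|\cF|>n$.
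\end{lem}

\begin{IEEEproof}
Deleting a copy of $M$ changes neither side of \eqref{eq:cover}, so assume that there is none. If the list is now empty, both sides are zero. Otherwise $|\cF|>n$, and every terminal lies in the complements of exactly $|\cF|-n$ members. Giving each of these complements the weight $1/(|\cF|-n)$ yields a feasible $\lambda$ in \eqref{eq:CN}, with
\[
f(M)-\sum_B\lambda_B\bigl(f(M)-f(B^c)\bigr)=\frac{T(\cF)}{|\cF|-n}.
\]
This proves \eqref{eq:cover}. Conversely, the maximum in \eqref{eq:CN} is attained at a rational point $\lambda_B=p_B/p$, with integers $p_B\geq0$ and $p>0$. Taking $p_B$ copies of each $B^c$ gives a cover with $|\cF|-n=p$ that achieves equality.
\end{IEEEproof}

\begin{lem}[Uncrossing]
\label{lem:chain}
Let $\cG$ be a finite list of subsets of $M$, and let $\nu(v)$ be the number of its members that contain $v$. Then
\[
\sum_{C\in\cG}f(C)\geq\sum_{t\geq1}f(\{v:\nu(v)\geq t\}).
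\]
\end{lem}

\begin{IEEEproof}
While two members are incomparable, replace them by their union and intersection. This preserves $\nu$, does not increase the sum of $f$, and strictly increases $\sum|C|^2$. The process ends with a chain, whose non-empty members are the non-empty sets $\{v:\nu(v)\geq t\}$.
\end{IEEEproof}

\begin{lem}[Greedy normalization]
\label{lem:greedy}
For any chain of subsets of $M$, there is a submodular $g\geq0$ that vanishes on the chain and satisfies $T(\cG)=\sum_{C\in\cG}g(C)$ for every cover $\cG$.
\end{lem}

\begin{IEEEproof}
Order $M$ so that each set of the chain is an initial segment. Let $P_v$ be the set of terminals before $v$, and put
\[
x_v:=f(P_v\cup\{v\})-f(P_v),\qquad g(C):=f(C)-\sum_{v\in C}x_v.
\]
Then $g$ is submodular and vanishes on all initial segments, including $M$. By submodularity,
\[
x_v\leq f((P_v\cap C)\cup\{v\})-f(P_v\cap C).
\]
Summing over $v\in C$ gives $g(C)\geq0$. For an $n$-cover, the terms $x_v$ add up to $nf(M)$, which gives the formula for $T$.
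\end{IEEEproof}

\end{document}
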